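# Counting Markov triples over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vieta involutions act on every cubic surface $x_1^2+x_2^2+x_3^2=x_1x_2x_3+A_1x_1+A_2x_2+A_3x_3+D$. We find the asymptotic number of points of height at most $X$ in the orbit of any algebraic point on any such surface with algebraic coefficients. For an infinite orbit the main term is a constant times $(\log X)^2$, $X^{1/2}$ or $X$. The last two occur only when infinitely many of its points have a coordinate $\pm2$. Nothing is assumed about the stabilizer of the point or its behavior at individual places. We also extend Zagier's count of Markov triples, with his error term, to the integer points over imaginary quadratic fields, where there can be infinitely many orbits.

## 1. Introduction

Every positive integer solution of Markov's equation $x^2+y^2+z^2=3xyz$ is reached from $(1,1,1)$ by repeatedly replacing one coordinate with the other root of the quadratic it satisfies. Zagier [Zag82] showed that the number of these solutions with coordinates at most $X$ is
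$$c(\log X)^2+O\big(\log X(\log\log X)^2\big).\tag{1.1}$$
The same operations apply to rational and algebraic solutions, whose size is measured by the Weil height. Silverman [Sil90] took up the equation over imaginary quadratic fields, and Baragar [Bar05] over general number fields. To our knowledge the asymptotic count of an orbit has remained open in this setting, even for a general rational solution.

We solve this problem for all the surfaces
$$V:\quad x_1^2+x_2^2+x_3^2=x_1x_2x_3+A_1x_1+A_2x_2+A_3x_3+D.\tag{1.2}$$
These include the relative character varieties of the one-holed torus and the four-holed sphere [CL09]. For $\{i,j,k\}=\{1,2,3\}$, the Vieta involution $\sigma_k$ replaces $x_k$ by $x_ix_j+A_k-x_k$. This gives an action of the free product $G$ of three groups of order two. Write $H$ for the absolute multiplicative height of $(1:x_1:x_2:x_3)$, and put
$$N_P(X):=\#\{P'\in GP: H(P')\le X\}.$$
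Each point is counted once, however many elements of $G$ lead to it.

**Theorem 1.1.** *Let $V$ have algebraic coefficients, and let $P\in V(\overline{\mathbb Q})$ have an infinite orbit. There is a constant $c_P>0$ such that the following holds as $X\to\infty$.*

*(i) If only finitely many points of $GP$ have a coordinate $\pm2$, then*
$$N_P(X)=c_P(\log X)^2+O\big((\log X)^{3/2}\log\log X\big).$$

*(ii) Otherwise, for some $d\in\{1,2\}$,*
$$N_P(X)=c_PX^{1/d}+O\big(X^{1/(2d)}(\log X)^2\big).$$
*If $A_1=A_2=A_3=0$ then $d=1$.*

The implied constants depend on $V$ and $P$. The remaining orbits are finite, and were classified by Lisovyy and Tykhyy [LT14].

The earlier asymptotic formulas concern real points measured with one absolute value. The main term of (1.1) is due to Gurwood [Gur76] and Zagier. McShane and Rivin [MR95] removed a factor $\log\log X$ from the error using their norm on homology; see [Ris26] for recent work on this count. Baragar and Umeda [BU04] treated the Rosenberger equations, and Mirzakhani [Mir08] counted simple geodesics on hyperbolic surfaces of any genus. O'Sullivan [OS26, Sects. 6, 11] allows any real $D\ne4$, with $A_1=A_2=A_3=0$, provided that all coordinates in the orbit are real and exceed $2$ in absolute value. For complex points satisfying Bowditch's conditions, the growth estimates of [Bow98, MPT15] give the order of magnitude.

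A height involves every place of a number field, and these hypotheses may fail at all of them. An orbit can return to a bounded set infinitely often, its stabilizer can be infinite, and the convexity or concavity used in [MR95, OS26] is not available. Our substitute is Proposition 3.1: at every place, logarithms of coordinates add along the tree of solutions up to a bounded error. Together with Northcott's theorem, this determines both the shape of the orbit and its counting function. The price of this generality is a weaker error term than in (1.1). For the parallel problem on K3 surfaces, see [Bar96, FT23].

Our other results are as follows.

• **Integer points.** A *fibre* of $V$ is a conic $V\cap\{x_i=t\}$. Call it *degenerate* if $t=\pm2$ or if it is a union of lines. Such a fibre can contain a power of $X$ integer points. When this does not happen, we recover the full strength of (1.1).

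**Theorem 1.2.** *Let $K$ be $\mathbb Q$ or an imaginary quadratic field, and let $V$ have coefficients in $\mathcal O_K$. Let $\mathcal Z\subseteq V(\mathcal O_K)$ be an infinite $G$-invariant set that meets each degenerate fibre in a finite set. Then for some $c>0$,*
$$\#\{P\in\mathcal Z:H(P)\le X\}=c(\log X)^2+O\big(\log X(\log\log X)^2\big).$$

• **Markov's equation.** Here the exceptions require a square root of $-1$.

**Corollary 1.3.** *Let $K$ be a number field not containing $\sqrt{-1}$, and let $a\in K^\times$. Every infinite orbit of solutions in $K$ of*
$$x^2+y^2+z^2=axyz\tag{1.3}$$
*satisfies the formula in Theorem 1.1(i). If $K$ is imaginary quadratic, $a\in\mathcal O_K$, and (1.3) has infinitely many solutions in $\mathcal O_K$, then the set of all these solutions satisfies the formula in Theorem 1.2.*

• **The leading constant.** In Theorem 1.1(i), $c_P$ is a finite sum of absolutely convergent series. They have the form of Zagier's series for the constant in (1.1), with heights as their entries. See (4.2) and (5.1).

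## 2. Preliminaries

### 2.1 Heights

Let $K$ be a number field containing the coefficients of $V$ and the coordinates of $P$. For each place $\nu$, let $|\cdot|_\nu$ extend the usual or $p$-adic absolute value of $\mathbb Q$. Put $n_\nu=[K_\nu:\mathbb Q_\nu]/[K:\mathbb Q]$ and $\langle x\rangle_\nu=\max(1,|x|_\nu)$. The logarithmic heights of a number and of a point are
$$h(x)=\sum_\nu n_\nu\log\langle x\rangle_\nu,\qquad h(x_1,x_2,x_3)=\sum_\nu n_\nu\log\max_i\langle x_i\rangle_\nu,$$
and $H=e^h$. These do not depend on $K$. We need two classical facts [BG06, Chap. 1].

- *Northcott's theorem:* $K$ has only finitely many elements of height below a given bound.
- *Kronecker's theorem:* a nonzero algebraic number $\lambda$ that is not a root of unity has $|\lambda|_\nu>1$ at some place.

Let $S$ be the finite set consisting of the archimedean places and the places where a coefficient of $V$ or a coordinate of $P$ is not integral. Only places in $S$ contribute to heights in $GP$. Fix $M\ge1$ with $|A_i|_\nu,|D|_\nu\le M$ for all $\nu\in S$, and set $R:=10M$.

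### 2.2 The tree of an orbit

Let $\mathcal T$ be the trivalent tree with vertex set $G$, in which an edge of color $k$ joins $g$ to $\sigma_kg$. The vertex $g$ *carries* the point $gP$. We denote the identity vertex by $o$.

The stabilizer $\Sigma$ of $P$ acts on $\mathcal T$ by right multiplication. This action preserves colors and is free on vertices. Two vertices carry the same point exactly when they lie in the same $\Sigma$-orbit.

A *region* is a doubly infinite path using only two colors, say $j$ and $k$. The coordinate $x_i$ is constant along it and is called its *label*. We often name a region by its label. Each vertex lies on three regions. Each edge lies on two, which we call its *flanks*.

For a directed edge, the third region at its initial vertex is its *tail*, and the third region at its terminal vertex is its *head*. If the flanks are $x,y$, the head is $z$ and the tail is $z'$, then (1.2) gives
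$$z+z'=xy+A_k,\qquad zz'=x^2+y^2-A_ix-A_jy-D\tag{2.1}$$
for the appropriate ordering $i,j,k$.

The *branch* of a directed edge $e$ is the component of $\mathcal T\setminus e$ containing its terminal vertex. Direct the edges of the branch away from $e$, and index its regions by the reduced fractions in $[0,1]$ as follows. The flanks of $e$ have indices $0/1$ and $1/1$. An edge whose flanks have indices $k/n$ and $k'/n'$ has head with index $(k+k')/(n+n')$.

Write $m_q$ for the label with index $q$. Each vertex of the branch is the endpoint of one of these directed edges. Taking the head of that edge matches the vertices bijectively with $\mathbb Q\cap(0,1)$.

### 2.3 Estimates at one place

Fix $\nu\in S$ and drop it from the notation.

**Definition 2.1.** A directed edge with flanks $x,y$ and head $z$ is *rising* if $|x|,|y|\ge R$ and $|z|\ge|xy|/3$.

The next lemma is a form of the familiar climbing arguments in [Bow98, MPT15, OS26]. It uses only the triangle inequality, so it holds at finite places too.

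**Lemma 2.2.**

*(i) If $x,y,z$ are the coordinates of a point of $V$, in any order, then $\langle z\rangle\le5M\langle x\rangle\langle y\rangle$.*

*(ii) An edge whose flanks have absolute value at least $R$ is rising in at least one direction.*

*(iii) If $e$ is rising with flanks $x,y$, then every edge of its branch is rising, and every label $m_q$ of the branch satisfies $|m_q|\ge\min(|x|,|y|)$.*

*(iv) The head $z$ of such an edge satisfies*
$$\left|\frac z{xy}-1\right|\le\frac{10M}{\min(|x|,|y|)^2}\le\frac1{10}.$$

*Proof.* A root of $z^2-bz+c$ has $|z|\le|b|+|c|^{1/2}$. By (2.1), we have $|b|\le2M\langle x\rangle\langle y\rangle$ and $|c|\le5M\langle x\rangle^2\langle y\rangle^2$. This gives (i).

For (ii), note that $|z|+|z'|\ge|xy|-M\ge\frac23|xy|$.

If $e$ is rising then $|z|\ge3\max(|x|,|y|)$. The next edge with flanks $x,z$ has head $xz+A_j-y$, and $|A_j-y|\le2|y|\le|xz|/10$. So this edge is rising, as is the one with flanks $y,z$. Induction gives (iii).

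For (iv), suppose $|x|\le|y|$. Then $|zz'|\le3|y|^2$ by (2.1), so $|z'|\le9|y/x|$. Hence $|z/(xy)-1|=|A_k-z'|/|xy|\le(M+9)/|x|^2$. ∎

## 3. The shape of an orbit

### 3.1 Heights are almost additive

Choose $R_1>R$ larger than the absolute values of the coordinates of $P$ at all places in $S$.

**Proposition 3.1.** *Let $e$ be an edge directed away from $o$, with flanks $x,y$ and head $z$. At each $\nu\in S$,*
$$\frac{\langle x\rangle\langle y\rangle}{5MR_1^2}\le\langle z\rangle\le5M\langle x\rangle\langle y\rangle,\tag{3.1}$$
*and $e$ is rising if $|x|,|y|\ge R_1$. Consequently there is a constant $C>0$, independent of $e$, such that*
$$|h(z)-h(x)-h(y)|\le C,\qquad|h(P')-h(z)|\le C,\tag{3.2}$$
*where $P'$ is the point carried by the terminal vertex of $e$.*

*Proof.* The upper bound is Lemma 2.2(i). For the lower bound assume $|x|\le|y|$.

If $|x|<R_1$, apply Lemma 2.2(i) with $y$ and $z$ exchanged. This gives $\langle x\rangle\langle y\rangle\le5MR_1^2\langle z\rangle$.

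Now suppose $|x|\ge R_1$. The branch of the reverse of $e$ contains $o$, where the labels are smaller than $R_1$ in absolute value. By Lemma 2.2(iii) the reverse of $e$ is not rising. So $e$ is rising by Lemma 2.2(ii), and (3.1) follows.

Take logarithms in (3.1) and sum over $S$ with weights $n_\nu$ to get the first part of (3.2). The second holds because (3.1) gives $\langle x\rangle,\langle y\rangle\le5MR_1^2\langle z\rangle$. ∎

### 3.2 The core

Fix $L\ge\max(C+1,h(P))$. Call a region *low* if its label has height at most $L$, and *high* otherwise. Regions labeled $\pm2$ are low. Call a vertex *low* if at least two of its regions are low. In particular $o$ is low.

On the branch of any edge directed away from $o$, induction with (3.2) gives
$$h(m_{k/n})-C\ge(n-k)\big(h(m_0)-C\big)+k\big(h(m_1)-C\big),\tag{3.3}$$
$$h(m_{k/n})+C\le(n-k)\big(h(m_0)+C\big)+k\big(h(m_1)+C\big).\tag{3.4}$$
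By (3.3), if both flanks are high then every region of the branch is high.

**Definition 3.2.** The *core* is the smallest subtree of $\mathcal T$ containing all low vertices.

**Proposition 3.3.** *The vertices of the core carry only finitely many distinct points.*

*Proof.* Let $F$ be the set of points carried by low vertices. Two coordinates of such a point have height at most $L$, and they leave at most two choices for the third. So $F$ is finite by Northcott's theorem.

The core is the union of the simple paths from $o$ to low vertices. Every edge on such a path has a low flank, since its branch contains a low vertex. A vertex of the path that is not low has at most one low region, which must therefore flank both adjacent edges of the path. It follows that the part of the path between two consecutive low vertices lies on a single region.

The points on that part form an initial segment of a sequence
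$$P',\quad\sigma_jP',\quad\sigma_k\sigma_jP',\quad\sigma_j\sigma_k\sigma_jP',\quad\dots\tag{3.5}$$
with $P'\in F$, and the segment ends in $F$. There are finitely many sequences (3.5). If $P'$ is periodic under $\sigma_k\sigma_j$, the sequence contains finitely many points. Otherwise its even-numbered terms are distinct, and so are its odd-numbered terms. It then has a last term in $F$, which bounds the length of the segment. ∎

**Corollary 3.4.** *There are finitely many branches $\mathcal B_1,\dots,\mathcal B_r$, directed away from $o$ and without low vertices, with the following property. Their vertices carry pairwise distinct points, and these make up all but finitely many points of $GP$.*

*Proof.* The core is $\Sigma$-invariant, and its vertices form finitely many $\Sigma$-orbits by Proposition 3.3. The rest of $\mathcal T$ consists of the branches of the edges leaving the core. These branches therefore also form finitely many orbits, and we choose one from each. An element of $\Sigma$ that preserves one of them fixes its first vertex, and so is trivial. Hence each $\Sigma$-orbit of vertices outside the core meets the chosen branches exactly once. ∎

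### 3.3 Two kinds of branches

Call $\mathcal B_i$ *parabolic* if one of its flanks $m_0,m_1$ is $\pm2$, and *regular* otherwise. At most one of these flanks is low, and if there is one we take it to be $m_0$. Put $y_j:=m_{1/j}$ for $j\ge1$. The vertices of the branch that lie on $m_0$ have labels $m_0,y_j,y_{j+1}$.

**Proposition 3.5.** *All regions of $\mathcal B_i$ other than $m_0$ are high. Moreover:*

*(i) On a regular branch there is $\delta>0$ with $h(m_{k/n})\ge\delta n$ for all $k/n\ne0$.*

*(ii) On a parabolic branch,*
$$y_j=(m_0/2)^j\big(f(j)+b(-1)^j\big),\tag{3.6}$$
*where $b\in K$ and $f\in K[t]$ has degree $1$ or $2$. The degree is $1$ if $A_1=A_2=A_3=0$.*

*Proof.* If both flanks are high, the branch is regular and (3.3) gives the claims. So suppose that $x=m_0$ is low. Every $y_j$ is then high, because the branch has no low vertex.

A fraction $q$ strictly between $1/(j+1)$ and $1/j$ has the form $(u+v)/(uj+v(j+1))$ with $u,v$ coprime and positive. Applying (3.3) to the edge with flanks $y_j,y_{j+1}$ gives
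$$h(m_q)-C\ge u\big(h(y_j)-C\big)+v\big(h(y_{j+1})-C\big).\tag{3.7}$$
Thus these regions are high as well.

By (2.1),
$$y_{j+1}-xy_j+y_{j-1}=a_j,\tag{3.8}$$
where $a_j$ alternates between two of the coefficients $A_1,A_2,A_3$. The sequence $y_j$ is not periodic, since the vertices of the branch carry distinct points.

Suppose $x\ne\pm2$. Then (3.8) has a solution $b_j$ of period two, as the relevant linear system has determinant $\pm(4-x^2)$. Writing $x=\lambda+\lambda^{-1}$, we get
$$y_j=\alpha\lambda^j+\beta\lambda^{-j}+b_j.$$
Since $y_j$ is not periodic, $\lambda$ is not a root of unity and $(\alpha,\beta)\ne(0,0)$. After exchanging $\lambda$ with $\lambda^{-1}$ if necessary, assume $\alpha\ne0$.

By Kronecker's theorem, $|\lambda|>1$ at some place of $K(\lambda)$, and $y_j$ grows exponentially there. Since also $h(y_j)-C\ge1$ for every $j$, there is $\delta>0$ with $h(y_j)-C\ge\delta j$ for all $j$. Now (3.7) proves (i).

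If $x=\pm2$, then (3.8) shows that the second difference of $(x/2)^jy_j$ has period two, and vanishes when the $a_j$ do. This gives (3.6) with $\deg f\le2$, and with $\deg f\le1$ in the latter case. Finally, $f$ is not constant because $y_j$ is not periodic. ∎

## 4. Almost additive functions on the Farey tree

For the Markov numbers, the logarithm of $m_{k/n}$ is essentially $n$ times a function of $k/n$. This goes back to [MR95, Foc97], and is developed in [OS26] under the name *encoding function*. We show here that a bounded error in additivity is enough to construct such a function at the irrationals and to count with it.

Each $q\in\mathbb Q\cap(0,1)$ is the mediant of a unique pair of Farey neighbors $p<p'$. In sums over $q$ we write $n,n'$ for the denominators of $p,p'$. The pair $(n,n')$ determines $q$, the denominator of $q$ is $n+n'$, and $p'-p=1/(nn')$.

For $\psi:\mathbb Q\cap[0,1]\to\mathbb R$ put $\Delta(q):=\psi(p)+\psi(p')-\psi(q)$. Assume in this section that for some $B\ge1$,
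$$B^{-1}\ell\le\psi(k/\ell)\le B\ell\quad\text{for all reduced }k/\ell,\qquad|\Delta(q)|\le B\quad\text{for all }q.\tag{4.1}$$
Implied constants here depend only on $B$. Define
$$I(\psi):=\frac1{\psi(0)\psi(1)}+\sum_q\frac{\Delta(q)}{\psi(p)\psi(p')\psi(q)}.\tag{4.2}$$
This is the form of Zagier's series, which is interpreted in [OS26, Sect. 6] as a sum of signed triangle areas. It converges absolutely, since for $J\ge2$,
$$\sum_{n+n'>J}\frac1{nn'(n+n')}\ll\sum_{s>J}\frac{\log s}{s^2}\ll\frac{\log J}J.\tag{4.3}$$

### 4.1 Piecewise linear approximations

Let $\Phi_J$ be the piecewise linear function on $[0,1]$ whose nodes are the fractions $k/\ell$ with $\ell\le J$, and whose values there are $\psi(k/\ell)/\ell$. Let $E_J$ be defined in the same way with values $1/\ell$. Write $\operatorname{Var}$ for total variation.

**Lemma 4.1.** *The limit $\Phi=\lim_J\Phi_J$ exists at every point of $[0,1]$. It satisfies $B^{-1}\le\Phi\le B$ and $\Phi(k/\ell)=\psi(k/\ell)/\ell$. For $J\ge2$,*
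$$|\Phi-\Phi_J|\le BE_J,\qquad\int_0^1E_J\ll\frac{\log J}J,\qquad\operatorname{Var}E_J\ll J,\tag{4.4}$$
$$\operatorname{Var}\Phi_J\ll1+\sum_{n+n'\le J}\frac{|\Delta(q)|}{n+n'}.\tag{4.5}$$
*Also $\int_0^1\Phi_J^{-2}$ equals (4.2) with the sum restricted to $n+n'\le J$. Hence $I(\psi)=\int_0^1\Phi^{-2}>0$.*

*Proof.* Let $\Lambda_q$ be the tent function supported on $[p,p']$ with peak value $1/(n+n')$ at $q$. The linear function with values $\psi(p)/n$ at $p$ and $\psi(p')/n'$ at $p'$ takes the value $(\psi(p)+\psi(p'))/(n+n')$ at $q$. Inserting the nodes in order of denominator therefore gives
$$\Phi_J=\Phi_1-\sum_{n+n'\le J}\Delta(q)\Lambda_q,\qquad E_J=1-\sum_{n+n'\le J}\Lambda_q.$$
The bounds on variation follow at once. For $J'>J$ we also get
$$|\Phi_{J'}-\Phi_J|\le B(E_J-E_{J'})\le BE_J.$$

At an irrational point $E_J\to0$, because the denominators of both adjacent nodes tend to infinity. At a rational point $\Phi_J$ is eventually constant. So $\Phi$ exists, has the stated values and bounds, and satisfies $|\Phi-\Phi_J|\le BE_J$.

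Almost everywhere $E_J=\sum_{n+n'>J}\Lambda_q$. Since $\int\Lambda_q=1/(2nn'(n+n'))$, the bound on $\int E_J$ follows from (4.3).

Finally, the integral of $\Phi_J^{-2}$ between consecutive nodes $p,p'$ is $1/(\psi(p)\psi(p'))$. Inserting their mediant $q$ changes this by exactly the term of (4.2) indexed by $q$. Bounded convergence gives the last statement. ∎

### 4.2 Counting

**Lemma 4.2.** *Let $g:[0,1]\to[B^{-1},\infty)$ be continuous and piecewise linear. For $T\ge2$, the number of reduced $k/\ell\in[0,1]$ with $\ell g(k/\ell)\le T$ is*
$$\frac3{\pi^2}T^2\int_0^1g^{-2}+O\big((1+\operatorname{Var}g)\,T\log T\big).$$

*Proof.* We are counting the primitive lattice points $(\ell,k)$ in $T\mathcal W$, where
$$\mathcal W=\{(u,u\xi):0\le\xi\le1,\ 0\le u\le1/g(\xi)\}.$$
This star-shaped set has area $\frac12\int g^{-2}$ and perimeter $O(1+\operatorname{Var}g)$. A curve of length $s$ meets $O(1+s)$ unit lattice squares. So for $t\ge1/B$, the number of nonzero lattice points in $t\mathcal W$ is $t^2\operatorname{Area}(\mathcal W)+O((1+\operatorname{Var}g)t)$. There are none for $t<1/B$. Möbius inversion, summing over $t=T/j$ for $j\le BT$, gives the result. ∎

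**Proposition 4.3.** *For $T\ge2$ write*
$$\#\{q\in\mathbb Q\cap[0,1]:\psi(q)\le T\}=\frac3{\pi^2}I(\psi)T^2+\mathcal E(T).$$

*(i) We have $\mathcal E(T)\ll T^{3/2}\log T$.*

*(ii) If $|\Delta(q)|\le\varepsilon\min(n,n')^{-2}$ for all $q$, where $0\le\varepsilon\le B$, then $\mathcal E(T)\ll T\log T+\varepsilon T(\log T)^2$.*

*Proof.* For (i), put $g_+=\Phi_J+BE_J$ and $g_-=\max(B^{-1},\Phi_J-BE_J)$. Then $g_-\le\Phi\le g_+$, so our count lies between the counts in Lemma 4.2 for $g_+$ and $g_-$. By Lemma 4.1, both functions have variation $O(J)$, and $\int g_\pm^{-2}=I(\psi)+O(J^{-1}\log J)$. Hence
$$\mathcal E(T)\ll T^2\,\frac{\log J}J+JT\log T.$$
Take $J=\lceil\sqrt T\rceil$.

For (ii), take $J=\lceil BT\rceil$. The functions $\psi(k/\ell)$ and $\ell\Phi_J(k/\ell)$ agree when $\ell\le J$, and both exceed $T$ when $\ell>J$. So Lemma 4.2 applies directly with $g=\Phi_J$. By (4.5), $\operatorname{Var}\Phi_J\ll1+\varepsilon\log J$. By symmetry in $n,n'$, the tail of (4.2) gives
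$$\Big|I(\psi)-\int_0^1\Phi_J^{-2}\Big|\ll\sum_{n\ge1}\ \sum_{n'>J/2}\frac1{n^3n'^2}\ll\frac1J.$$
These two estimates prove (ii). ∎

## 5. Orbit points below a given height

Put $T=\log X$. By Corollary 3.4, it is enough to count on each branch $\mathcal B_i$.

**Proposition 5.1.** *On a regular branch put $\psi(q)=\max(1,h(m_q))$. The number of its points with height $H\le X$ is*
$$\frac3{\pi^2}I(\psi)T^2+O(T^{3/2}\log T).$$

*Proof.* The maximum with $1$ can affect only $q=0$. So (3.2), (3.4) and Proposition 3.5(i) show that $\psi$ satisfies (4.1) for some $B$. By (3.2), the point at the vertex indexed by $q$ has logarithmic height within $C$ of $\psi(q)$. Apply Proposition 4.3(i) at $T-C$ and $T+C$. ∎

**Proposition 5.2.** *On a parabolic branch let $d=\deg f$ in (3.6). For some $c>0$, the number of its points with height $H\le X$ is $cX^{1/d}+O(X^{1/(2d)}T^2)$.*

*Proof.* Let $H_j$ be the height of the point with coordinates $m_0,y_j,y_{j+1}$. The archimedean weights $n_\nu$ have sum $1$. So by (3.6), the archimedean places contribute to $H_j$ a positive constant times $j^d(1+O(1/j))$.

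At a place of $S$ above a prime $p$, we have $|y_{j+2p^s}-y_j|_\nu\le1$ for all $j$ once $s$ is large enough. By the ultrametric inequality, $\langle y_j\rangle_\nu$ is then periodic in $j$. Hence
$$H_j=\gamma(j)\,j^d\big(1+O(1/j)\big)$$
with $\gamma$ positive and periodic. Counting in each residue class shows that $H_j\le X$ for $cX^{1/d}+O(1)$ values of $j$, where $c>0$.

The other vertices are indexed by the triples $(j,u,v)$ of (3.7), with $u,v\ge1$. We have $h(y_j)-C\ge\max(1,d\log j-O(1))$. So by (3.2) and (3.7), a vertex of height $H\le X$ has $u+v\ll T$ and $2d\log j\le T+O(1)$. There are $O(X^{1/(2d)}T^2)$ such triples. ∎

*Proof of Theorem 1.1.* Since $GP$ is infinite, there is at least one branch in Corollary 3.4. A parabolic branch carries infinitely many points with a coordinate $\pm2$. A regular branch carries none, by Proposition 3.5.

In case (i) all the branches are therefore regular. Proposition 5.1 gives the result, with
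$$c_P=\frac3{\pi^2}\sum_{i=1}^rI(\psi_i),\tag{5.1}$$
where $\psi_i$ is the function attached to $\mathcal B_i$.

In case (ii), let $d$ be the least degree among the parabolic branches. Those of degree $d$ give the main term by Proposition 5.2, and all other branches are absorbed by the error. The last assertion follows from Proposition 3.5(ii). ∎

**Example 5.3.** Let $\omega=(3+\sqrt{-3})/2$, so that $\omega\bar\omega=\omega+\bar\omega=3$. The six triples with entries $\omega,\bar\omega$, not all equal, lie on $x^2+y^2+z^2=xyz$ and form a cycle under the involutions. Their stabilizers are infinite, and infinitely many regions of $\mathcal T$ have absolute value $\sqrt3$, so Bowditch's conditions fail. The orbit is infinite, as the first paragraph of Section 6 shows on the fibre $x_1=\omega$. Corollary 1.3 applies to it.

**Example 5.4.** Both exponents in Theorem 1.1(ii) occur. The point $(2,2,3)$, with $A_1=A_2=A_3=0$ and $D=5$, has $d=1$.

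For $d=2$, take $(2,3,3)$ with $(A_1,A_2,A_3,D)=(0,1,1,-2)$. The labels adjacent to the region $2$ are $3+j(j-1)/2$ for $j\in\mathbb Z$. Labels increase along the edges leading away from this region, so no other label is $\pm2$.

## 6. Integer points

We first describe a nondegenerate fibre $x_1=t$, with $t\in K$. Write $t=\lambda+\lambda^{-1}$, and let $Y,Z$ be the other two coordinates measured from the center of the conic. The fibre has equation
$$\xi\xi'=\kappa,\qquad\text{where}\quad\xi=Y-\lambda Z,\quad\xi'=Y-\lambda^{-1}Z,\quad\kappa\in K^\times.\tag{6.1}$$
A point of it is determined by $\xi$. The involutions $\sigma_2$ and $\sigma_3$ become $Y\mapsto tZ-Y$ and $Z\mapsto tY-Z$. They replace $\xi$ by $-\xi'$ and by $-\lambda^2\xi'$, respectively, so their composition multiplies $\xi$ by $\lambda^{\pm2}$.

Now let $K$ and $V$ be as in Theorem 1.2. For integer points we may take $S$ to be the single archimedean place, so that $h(x)=\log\langle x\rangle$. The constants $M$ and $R$ depend only on $V$. The first lemma is the classical descent; see [Wha20] for a much more general version.

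**Lemma 6.1.** *Every orbit in $V(\mathcal O_K)$ contains a point with a coordinate of absolute value less than $R$.*

*Proof.* Take a point of the orbit that minimizes the integer $|x|^2+|y|^2+|z|^2$, and suppose that $R\le|x|\le|y|\le|z|$. By (1.2), $|xyz|\le4|z|^2$, so $|z|\ge\frac52|y|$. By (2.1), $|zz'|\le3|y|^2<|z|^2$. Thus $|z'|<|z|$, which contradicts minimality. ∎

**Lemma 6.2.** *A fixed nondegenerate fibre $x_i=t$, with $t\in\mathcal O_K$, has $O(T)$ integer points with $h\le T$, for $T\ge1$. Unless $t\in\{0,\pm1\}$, its integer points lie in finitely many orbits.*

*Proof.* The field $K(\lambda)$ has at most two archimedean places, so its unit group has rank at most one. At integer points, the numbers $\xi,\xi'$ in (6.1) have bounded denominators and a fixed nonzero product. Hence $\xi$ generates one of finitely many fractional ideals, and lies in one of finitely many cosets of the unit group. Since $h(\xi)\le h(P)+O(1)$ at the point $P$, the first claim follows.

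The number $\lambda$ is a unit. If it is not a root of unity, the powers of $\lambda^2$ have finite index in the unit group, and there are finitely many orbits. If it is a root of unity, then $t$ is a real element of $\mathcal O_K$ with $|t|<2$. ∎

The fibres with $t\in\{0,\pm1\}$ may meet infinitely many orbits. For these we need an estimate that is uniform in the orbit.

**Proposition 6.3.** *There is $\eta_0$, depending only on $V$, with the following property. Let $P$ be an integer point on a nondegenerate fibre $x_i=t$ with $t\in\{0,\pm1\}$, and suppose $\eta:=h(P)\ge\eta_0$. Then $N_P(X)=0$ for $T<\eta/2$, while for $T\ge\eta/2$,*
$$N_P(X)=c_PT^2+O\left(\frac{T\log T}\eta+\frac{T(\log T)^2}{\eta^2}\right),\qquad0<c_P\ll\eta^{-2}.$$
*The implied constants depend only on $V$.*

*Proof.* Here $\lambda^2$ has order $2$ or $3$, so the region $t$ through $o$ carries at most six points. By Lemma 2.2(i), every region $y$ adjacent to it has $\log|y|=\eta+O(1)$.

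Take $\eta_0$ large. By Lemma 2.2(ii), every edge leaving the region $t$ is rising, since its reverse has head $t$. By Lemma 2.2(iii), all other regions have absolute value at least $R$. So $\Sigma$ preserves the region $t$. As in the proof of Corollary 3.4, the orbit is the disjoint union of at most six points and between one and six branches of rising edges, with no repetitions.

On each of these branches put $\psi(q)=\eta^{-1}\log|m_q|$. The vertex indexed by $q$ carries a point of logarithmic height exactly $\eta\psi(q)$. Every edge satisfies $|xy|/3\le|z|\le5M|xy|$, so induction gives $\ell/2\le\psi(k/\ell)\le2\ell$ when $\eta_0$ is large. Lemma 2.2(iv) then gives
$$|\Delta(q)|\ll\eta^{-1}e^{-\eta\min(n,n')}\ll\eta^{-1}\min(n,n')^{-2}.$$

Apply Proposition 4.3(ii) with $B=2$ and $\varepsilon\ll1/\eta$, at $T/\eta$. Since $\frac14\le I(\psi)\le4$, this proves the formula for $T\ge2\eta$ and the bounds on $c_P$. For $\eta/2\le T<2\eta$, both $N_P(X)$ and $c_PT^2$ are $O(1)$. Finally, every point of the orbit has $h\ge\eta/2$. ∎

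*Proof of Theorem 1.2.* By Lemma 6.1, every orbit in $\mathcal Z$ meets one of the finitely many fibres $x_i=t$ with $t\in\mathcal O_K$ and $|t|<R$. By Lemma 6.2 and the hypothesis on $\mathcal Z$, all but finitely many of the orbits contain a point as in Proposition 6.3.

Choose one such point in each orbit that has one. By Lemma 6.2, the number of chosen points with $\eta\le U$ is $O(U)$. Hence, summing over the chosen points,
$$\sum\eta^{-2}<\infty,\qquad\sum_{\eta\le2T}\eta^{-1}\ll\log T,\qquad\sum_{\eta>2T}\eta^{-2}\ll T^{-1}.$$
Proposition 6.3 shows that these orbits together contribute $T^2\sum c_P+O(T(\log T)^2)$, where $\sum c_P$ converges.

Now consider an infinite orbit among the finitely many that remain. By hypothesis its branches are all regular. Let $\psi$ be as in Proposition 5.1. When $\min(n,n')$ is large, Proposition 3.5(i) shows that the edge with head $m_q$ has flanks of absolute value at least $e^{\delta\min(n,n')}\ge R_1$. This edge is rising by Proposition 3.1, and Lemma 2.2(iv) gives
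$$|\Delta(q)|\ll e^{-2\delta\min(n,n')}.$$
As $\Delta$ is bounded, this estimate holds for all $q$. So we may use part (ii) of Proposition 4.3 in the proof of Proposition 5.1, and the orbit contributes $c_PT^2+O(T(\log T)^2)$.

Adding the contributions gives the formula. The constant $c$ is positive because $\mathcal Z$ is infinite and only finitely many of its orbits are finite. ∎

*Proof of Corollary 1.3.* Multiplying the coordinates by $a$ takes (1.3) to the surface $x^2+y^2+z^2=xyz$. This map commutes with the involutions. It changes $h$ by $O(1)$, which is absorbed by the error terms.

The degenerate fibres of this surface are those with $t=\pm2$, given by $(y\mp z)^2=-4$, and those with $t=0$, given by $y^2+z^2=0$. If $\sqrt{-1}\notin K$, their only $K$-point is the origin. So Theorem 1.1(i) gives the first statement. For the second, apply Theorem 1.2 to the set $\mathcal Z$ of points with all coordinates in $a\mathcal O_K$. ∎

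**Example 6.4.** Take $K=\mathbb Q(\sqrt{-7})$ and $a=1$. The fibre $x=1$ of (1.3) is $y^2-yz+z^2=-1$, and it contains the point $(y,z)=(1,(1+\sqrt{-7})/2)$. Here $\lambda$ is a primitive sixth root of unity, and $\mathcal O_K[\lambda]$ has infinitely many units of norm $1$ over $K$. Multiplying $y-\lambda z$ by these units gives infinitely many integer points on the fibre. By the proof of Proposition 6.3, they lie in infinitely many orbits. The total number of solutions of height at most $X$ is nevertheless of the form (1.1).

Over $\mathbb Z[\sqrt{-1}]$, on the other hand, the solutions $(0,y,y\sqrt{-1})$ alone number $\gg X^2$. So the restriction on $K$ in Corollary 1.3 cannot be dropped.
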